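\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bun}{\mathrm{Bun}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Effective very ampleness of theta bundles on $M_G$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study theta functions on moduli spaces of principal bundles by means of the Szeg\H{o} kernel, and find an explicit power of the determinant bundle which is very ample for every genus, every topological type and every choice of parabolic weights.
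\end{abstract}

\section{Introduction}

By the theorem of Lefschetz, the cube of an ample line bundle on an abelian variety is very ample, whatever the dimension. For arbitrary varieties the exponents in effective embedding theorems grow with the dimension. The moduli space $M_G$ of semistable $G$-bundles on a curve is the nonabelian analogue of the Jacobian, and its determinant bundle is ample \cite{Fal}. It is therefore natural to ask for an effective power of this bundle which is very ample on $M_G$ for all curves at once.

In this paper we find such a power for every reductive group, allowing parabolic structures as well. The classical theta functions are determinants attached to an associated vector bundle, and in general they do not even separate the points of $M_G$ (see Remark \ref{larsen}). Nor does the problem reduce to simply connected groups, since this involves a quotient by a finite group whose order grows with the genus. We work instead on the moduli stack, where there are matrix valued theta functions, and we pass to the coarse moduli only at the last step.

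Let $G\subset\SL(V)$ be a reductive subgroup, not necessarily connected, and let $n=\dim V\geq2$. Let $\beta$ be the least integer such that the polynomial invariants of $n^2$ endomorphisms of $V$ under conjugation by $G$ are generated in degrees $\leq\beta$. We call a $G$-bundle $P$ semistable if the vector bundle $V_P$ is semistable. For connected semisimple $G$ this is the usual notion \cite{Ram,RR}. Our main theorem is the following (here $\cD$ is the determinant bundle of $V$, whose definition on an orbifold curve is given in Section 2):

\begin{thm*}
For every smooth complex projective curve or orbifold curve $X$, the line bundle $\cD^{k}$ is very ample on the moduli space $M_G(X)$ of semistable $G$-bundles as soon as
\begin{equation}
k\geq(2\beta+1)\left(n+\lfloor n^2/4\rfloor\right).
\end{equation}
\end{thm*}

Very ample means that the sections define an immersion of schemes, so the singular and strictly semistable points are included. The number $\beta$ is effectively bounded for every $G$ (see Remark \ref{beta}).

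To prove the theorem we fix a point $x\in X$. If $E\otimes F$ has no cohomology, it has a Szeg\H{o} kernel $S_F(y,x)$ \cite{Fay,BB}. Going from $x$ to $y$ with one such kernel and returning with another gives endomorphisms of the fiber $E_x$, whose denominator is a product of only two theta functions. The key point is that these endomorphisms give a \emph{closed} embedding of the moduli space of semistable bundles framed at $x$ (a space introduced by Simpson \cite{Sim}) into a bundle of tuples of matrices over a projective space.

Once we have this embedding, framed $G$-bundles form a closed subscheme, and the functions on $M_G$ come from $G$-invariants of matrices. The curve affects only the number of matrices. By Weyl's polarization theorem the degrees of the generators are bounded independently of this number. In more familiar terms we get:

\begin{cor*}
Let $C$ be a smooth complex projective curve.
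\begin{enumerate}
\item If $G$ is connected and semisimple and $k$ satisfies (1), then $\cD^k$ gives a closed embedding of the moduli space of semistable $G$-bundles on $C$ of any topological type.
\item If $G$ is simple and simply connected, there is an explicit integer $k(G)$ such that the $k(G)$-th power of the theta bundle is very ample on the moduli space of semistable parabolic $G$-bundles on $C$, for every level, every number of marked points and all weights.
\end{enumerate}
\end{cor*}

For vector bundles this problem has a long history. Optimal results in rank two are due to Brivio and Verra \cite{BV} and to van Geemen and Izadi \cite{vGI}. In higher rank Le Potier \cite{LP} gave an effective bound for global generation, and Popa \cite{Pop} and Popa and Roth \cite{PR} gave bounds independent of the genus. Building on \cite{Est}, Esteves and Popa \cite{EP} proved that in rank $r$ the powers $k\geq r^2+r$ of the ample generator separate points and embed the smooth locus. \'Alvarez-C\'onsul and King \cite{AK} showed that theta functions of large level embed the whole space in characteristic zero. Linear bounds are the subject of the recent preprint \cite{Lin}, and determinant bundles for vector bundles on orbifold curves are studied by Damiolini, Hoskins, Makarova and Taams \cite{DHMT}. Results for vector bundles pass to $\mathrm{O}_n$ and $\mathrm{Sp}_n$ by the closed embeddings of Serman \cite{Ser}, and we do not claim better constants for these groups. For general $G$, including the spin and exceptional groups, the best earlier statement we know is the ampleness theorem of Faltings \cite{Fal}, together with its parabolic versions \cite{TW,BS}.

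\section{The main theorem}

We work over $\C$. An orbifold curve $X$ is a smooth proper connected Deligne-Mumford curve with trivial generic stabilizer. Let $\pi:X\to C$ be its coarse space, and fix a common multiple $\ell$ of the orders of its stabilizers (we take $\ell=1$ when $X=C$). A point with trivial stabilizer is called ordinary and has degree $1$, so all degrees lie in $\frac1\ell\mathbb{Z}$. We fix an ordinary point $x$. For a divisor $D$ on $C$ we write $F(D)=F\otimes\pi^*\co(D)$.

Vector bundles on $X$ are the same as parabolic bundles on $C$ \cite{Bor}, and we use the following standard facts (see \cite{MS,DHMT}). Let $\cB\subset\bun_{\SL(V)}(X)$ be the open substack of slope semistable bundles $E$ of rank $n$ with trivialized determinant. It is of finite type and has a projective good moduli space. In particular vector bundles on $\cB$ have finite dimensional spaces of sections, and a $\C((z))$-point of $\cB$ extends over $\C[[z]]$ after a finite base change. Tensor products of semistable bundles are semistable, as one sees on a finite cover of $X$ by a smooth curve.

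For $a\geq1$ let $\cT_a$ be the stack of vector bundles $F$ of rank $a\ell$ with $\chi(F)=0$ whose fiber at each point is a multiple of the regular representation of the stabilizer. The map $F\mapsto\pi_*F$ makes $\cT_a$ a bundle of flag varieties over the stack of bundles on $C$ of rank $a\ell$ and Euler characteristic $0$. Hence $\cT_a$ is nonempty, smooth and irreducible. It is preserved by $F\mapsto F^*\otimes\omega_X$ and by $F\mapsto F(y-y')$ for $y,y'\in C$. The Riemann-Roch formula for a bundle $N$ with fibers of this kind reads $\chi(N)=\deg N-\frac12\rk N\deg\omega_X$, so
\begin{equation}\label{rr}
\chi(W\otimes F)=a\ell\deg W
\end{equation}
for every vector bundle $W$ and every $F\in\cT_a$.

Fix $F_0\in\cT_1$ and define the determinant bundle on $\cB$ by
$$\cD=\det R\Gamma(X,E\otimes F_0)^{-1}.$$
When $X=C$ this is the usual one. For every $F\in\cT_a$ we have
\begin{equation}\label{det}
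\det R\Gamma(E\otimes F)^{-1}\simeq\cD^a\simeq\det R\Gamma(E^*\otimes F)^{-1}.
\end{equation}
Indeed, the cokernel of $\pi^*\pi_*F\to F$ depends only on $a$ up to isomorphism. So $[F]-a[F_0]\in K_0(X)$ is the pullback of a class of rank zero on $C$, that is, a combination of ordinary points $y$. Each of them contributes the trivial line bundle $\det E_y$. The second isomorphism follows from the first by Serre duality.

We need an effective form of the semistability criterion of Faltings. For ordinary curves such statements are due to Popa and Roth \cite{Pop,PR}. Since we need a bound independent of the orbifold structure, we give a proof in the appendix.

\begin{thm}\label{vanish}
Let $a\geq n+\lfloor n^2/4\rfloor$ and let $E$ be a semistable bundle on $X$ of rank $n$ and degree $0$. Then $H^0(E\otimes F)=H^1(E\otimes F)=0$ for all $F$ in a dense open substack of $\cT_a$.
\end{thm}

From now on we put $a=n+\lfloor n^2/4\rfloor$. For $F\in\cT_a$ let $A_F=F(x)_x\otimes F(x)^*$. This is a vector bundle on $X$, and its fiber at $x$ has an evaluation map $\mathrm{ev}$ to $\C$. The next lemma says that the Szeg\H{o} kernel has at most a simple pole along the theta divisor.

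\begin{lem}\label{szego}
For $F\in\cT_a$ there are a section $\theta_F$ of $\cD^a$ on $\cB$ and a map
$$\sigma_F:E_x\otimes A_F\longrightarrow E\otimes\cD^a$$
on $\cB\times X$ with the following properties. The section $\theta_F$ is nonzero exactly where $E\otimes F$ has no cohomology. On this locus $s_F=\sigma_F/\theta_F$ is adjoint to the inverse of the restriction isomorphism $H^0(E\otimes F(x))\to E_x\otimes F(x)_x$. In particular the fiber of $s_F$ at $x$ is $\mathrm{id}\otimes\mathrm{ev}$.
\end{lem}

\begin{proof}
Choose a sum $D$ of distinct ordinary points other than $x$ such that $H^1(E\otimes F(x+D))=0$ for all $E\in\cB$. Then $R\Gamma(E\otimes F)$ is represented by the restriction map
$$d:H^0(E\otimes F(x+D))\longrightarrow\big(E_x\otimes F(x)_x\big)\oplus H^0\big(E\otimes F(x+D)|_D\big)$$
between vector bundles of equal rank on $\cB$. Put $\theta_F=\det d$, a section of $\cD^a$ by \eqref{det}. The adjugate of $d$ is a $\cD^a$-valued map in the opposite direction with $d\circ\mathrm{adj}(d)=\theta_F$. On the first summand its values vanish along $D$, so they are sections of $E\otimes F(x)$. This gives $\sigma_F$.
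\end{proof}

Applying the lemma to $E^*$ and transposing, we get a section $\theta'_F$ of $\cD^a$ and a map $\tau_F:E\to E_x\otimes A_F^*\otimes\cD^a$. Put $t_F=\tau_F/\theta'_F$. Its fiber at $x$ is $\mathrm{id}\otimes\mathrm{ev}^*$. Consider the finite dimensional spaces
$$H=H^0(\cB,\cD^{2a}),\qquad H'=H^0(\cB,\cD^{2a}\otimes\End(E_x)).$$
For $F,F'\in\cT_a$ we have
\begin{equation}\label{loop}
t_{F'}s_F=\frac{\tau_{F'}\sigma_F}{\theta'_{F'}\theta_F},\qquad
\theta'_{F'}\theta_F\in H,\qquad
\tau_{F'}\sigma_F\in H'\otimes\Hom(A_F,A_{F'}^*).
\end{equation}
We will recover $E$ as the image of such maps, using the following two lemmas.

\begin{lem}\label{generate}
Given finitely many bundles $E\in\cB$, there are $F_1,F_2\in\cT_a$ such that for each of them $\theta_{F_1}(E)\theta_{F_2}(E)\neq0$ and
$$(s_{F_1},s_{F_2}):E_x\otimes(A_{F_1}\oplus A_{F_2})\longrightarrow E$$
is surjective.
\end{lem}

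\begin{proof}
Let $y\in C$ and suppose that $\theta_F(E)\neq0$ and $\theta_{F(x-y)}(E)\neq0$. The second condition implies that $\pi_*(E\otimes F(x))$ is generated at $y$ by its global sections. The natural map $\pi^*\pi_*(E\otimes F(x))\otimes F(x)^*\to E$ is surjective, because the fibers of $F$ contain all characters of the stabilizers. Hence $s_F$ is surjective over $y$.

By Theorem \ref{vanish} choose $F_1$ with $\theta_{F_1}(E)\neq0$ for all the given $E$. The set of $y\in C$ such that $\theta_{F_1(x-y)}$ vanishes at one of them is closed and does not contain $x$, so it is finite. By Theorem \ref{vanish} again, for general $F_2$ the sections $\theta_{F_2}$ and $\theta_{F_2(x-y)}$, with $y$ in this finite set, are nonzero at all the given $E$.
\end{proof}

\begin{lem}\label{rigid}
Let $N$ be a vector bundle on $S\times X$ whose fibers over $S$ are semistable of degree $0$. A section of $N$ is determined by its restriction to $S\times x$. Given a section $v$ of $N|_{S\times x}$, there is a closed subscheme $S'\subset S$ such that, after a base change $T\to S$, $v$ extends to a section of $N$ if and only if $T\to S$ factors through $S'$.
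\end{lem}

\begin{proof}
Let $p$ be the projection to $S$. The fibers of $N(-x)$ have no sections. So $p_*N(-x)=0$ and $R^1p_*N(-x)$ is locally free, compatibly with base change. The sequence
$$0\longrightarrow p_*N\longrightarrow N|_{S\times x}\xrightarrow{\ \partial\ }R^1p_*N(-x)$$
is thus available after every base change, and $S'$ is the zero scheme of $\partial v$.
\end{proof}

Now we come to the key result. Let $\cB^x\to\cB$ be the $\SL(V)$-torsor of framings, that is, of isomorphisms $E_x\simeq V$ of determinant $1$. By Theorem \ref{vanish} the space $H$ has no base points, so it defines a morphism $\phi:\cB\to\PP$ to a projective space. Let $u_1,\dots,u_m$ be a basis of $H'$, and let $\TT$ be the total space of $\End(V)^{\oplus m}\otimes\co_\PP(1)$, on which $\SL(V)$ acts by conjugation. We obtain an equivariant morphism $\Phi:\cB^x\to\TT$. Over the affine open set $\PP_h=\{h\neq0\}$, for $h\in H$, it is
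$$\Phi=(\phi,\ u_1/h,\dots,u_m/h)\in\PP_h\times\End(V)^{\oplus m}.$$

\begin{thm}\label{framed}
The morphism $\Phi:\cB^x\to\TT$ is a closed immersion.
\end{thm}

\begin{proof}
We first show that $\Phi$ is a monomorphism. Let $E$ and $\tilde E$ be two families of framed bundles over a scheme $S$ of finite type with the same image in $\TT(S)$. By Lemma \ref{rigid} applied to $E^*\otimes\tilde E$, there is at most one framed isomorphism between them. So it suffices to find one near each closed point of $S$.

Choose $F_1,F_2$ as in Lemma \ref{generate} for the two bundles over this point, and $F_1',F_2'$ for their duals. Put $A=A_{F_1}\oplus A_{F_2}$ and $B=A_{F_1'}^*\oplus A_{F_2'}^*$. After shrinking $S$, the four theta functions are invertible for both families. Using the framing we get maps
$$V\otimes A\xrightarrow{\ s\ }E\xrightarrow{\ t\ }V\otimes B$$
on $S\times X$, and likewise $\tilde s,\tilde t$. Shrinking $S$ again, $s$ and $\tilde s$ are surjective, and $t$ and $\tilde t$ are inclusions of subbundles. By \eqref{loop} the composite $ts$ is determined by ratios $u/h$ with $u\in H'$ and $h\in H$, hence by the point of $\TT(S)$. Therefore $ts=\tilde t\tilde s$. Comparing images we get an isomorphism $\iota:E\to\tilde E$ with $\iota s=\tilde s$. As both $s$ and $\tilde s$ equal $\mathrm{id}\otimes\mathrm{ev}$ at $x$, it respects the framings. Its determinant is a function on $S$ which can be computed at $x$, so it equals $1$.

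Thus $\Phi$ is a monomorphism of finite type, and in particular $\cB^x$ is a separated scheme. It remains to check the valuative criterion of properness. We may take $R=\C[[z]]$, with fraction field $K$, and allow finite base change. Let $E_K$ be a framed bundle over $K$ whose image in $\TT$ extends to an $R$-point. After a finite base change the unframed bundle extends to an $R$-point of $\cB$, with special fiber $E_0$. Since $\PP$ is separated, our $R$-point of $\TT$ specializes to a point over $\phi(E_0)$.

Fix $F'\in\cT_a$ with $\theta'_{F'}(E_0)\neq0$, and let $\mathcal U\subset\cT_a$ be the dense open substack where $\theta_F(E_0)\neq0$. Using the framing of $E_K$, we see from \eqref{loop} that for every $F\in\mathcal U$ the composite
$$V\otimes A_F\otimes K\xrightarrow{\ s_F\ }E_K\xrightarrow{\ t_{F'}\ }V\otimes A_{F'}^*\otimes K$$
is defined over $R$. The map $t_{F'}$ is injective because it is so at $x$. Let $N$ be the largest subsheaf of $V\otimes A_{F'}^*\otimes R$ on $X_R$ with generic fiber $E_K$. The quotient by $N$ is flat over $R$, so $N$ has depth two at the closed points of the regular surface $X_R$ and is locally free. For every $F\in\mathcal U$ the map $s_F$ extends to $V\otimes A_F\otimes R\to N$.

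The restriction $N_x$ is a lattice in $(E_K)_x=V\otimes K$. It contains $V\otimes R$ since $s_F$ is $\mathrm{id}\otimes\mathrm{ev}$ at $x$, and it is contained in $V\otimes R$ since $t_{F'}$ is $\mathrm{id}\otimes\mathrm{ev}^*$ at $x$. So the framing extends to $N$. The trivialization of $\det E_K$ extends too: its divisor on $X_R$ is a multiple of the special fiber, and it is a unit along $x$.

We claim that the special fiber $N_0$ is semistable. For $F\in\mathcal U$ the reduction of $s_F$ shows that $H^0(N_0\otimes F(x))\to(N_0)_x\otimes F(x)_x$ is surjective, so
$$h^1(N_0\otimes F)=h^1(N_0\otimes F(x)).$$
Both sides are upper semicontinuous on the irreducible stack $\cT_a$, so they have the same minimum $c$ on $\cT_a$. Choose $F$ with $h^1(N_0\otimes F)=c$. If $c>0$, Serre duality gives a nonzero section of $N_0^*\otimes F^*\otimes\omega_X$. At an ordinary point $y$ where it does not vanish we get $h^1(N_0\otimes F(y))<c$. But $F(y)=F''(x)$ with $F''=F(y-x)\in\cT_a$, which contradicts the minimality of $c$. Hence $c=0$, and $H^0(N_0\otimes F)=0$ by \eqref{rr}. By \eqref{rr} again, $N_0$ has no subbundle of positive degree. Thus $N$ is the required $R$-point of $\cB^x$.
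\end{proof}

Next we pass to the subgroup $G$. Let $\cB_G\subset\bun_G(X)$ be the preimage of $\cB$ under $P\mapsto V_P$. Let $\cB_G^x\to\cB_G$ be the $G$-torsor of trivializations of $P_x$. We keep the notation $\cD$ for the pullback of the determinant bundle.

\begin{lem}\label{subgroup}
The natural morphism $\cB_G^x\to\cB^x$ is a closed immersion.
\end{lem}

\begin{proof}
As $G$ is reductive, $\SL(V)/G$ is affine. So it is the closed orbit of a vector $v$ in some representation $T$ of $\SL(V)$. Choosing an invariant finite dimensional space of generators of its ideal, we write this orbit as the zero scheme of an equivariant polynomial map $f:T\to T'$.

Let $E$ be an $S$-point of $\cB^x$. The associated bundles $T_E$ and $T'_E$ are direct summands of sums of tensor powers of $E$, so their fibers are semistable of degree $0$. A lift of $E$ to $\cB_G^x$ is the same as a section $w$ of $T_E$ with $w|_{S\times x}=v$ and $f(w)=0$. The second condition follows from the first by Lemma \ref{rigid} for $T'_E$. By Lemma \ref{rigid} for $T_E$, the lifts are therefore represented by a closed subscheme of $S$.
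\end{proof}

The last ingredient is the polarization theorem of Weyl \cite[Theorem 2.5.A]{Wey}: if $W$ is a representation of $G$ and $m\geq\dim W$, the algebra $\C[W^{\oplus m}]^G$ is generated by the polarizations of generators of $\C[W^{\oplus\dim W}]^G$. Polarization preserves degrees, and the invariants of fewer copies are obtained by restriction. So $\C[\End(V)^{\oplus m}]^G$ is generated in degrees $\leq\beta$ for every $m$. We can now descend to the coarse moduli.

\begin{thm}\label{main}
The stack $\cB_G$ has a good moduli space $M_G(X)$, to which $\cD$ descends. On $M_G(X)$ the line bundle $\cD^k$ is globally generated for $k\geq a$ and very ample for $k\geq(2\beta+1)a$.
\end{thm}

\begin{proof}
By Theorem \ref{framed} and Lemma \ref{subgroup}, $Z=\cB_G^x$ is a $G$-invariant closed subscheme of $\TT$, and $\cB_G=[Z/G]$. For $h\in H$ its part $Z_h$ over $\PP_h$ is affine. The schemes $M_h=\operatorname{Spec}\co(Z_h)^G$ glue to a good moduli space $M_G(X)$ in the sense of \cite{Alp}.

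For $k\geq a$ the sections $\theta_F$ with $F\in\cT_k$ generate $\cD^k$ by Theorem \ref{vanish}. The resulting map from $\cB_G$ to a projective space factors through $M_G(X)$, so $\cD^k$ descends to a globally generated line bundle. Taking $k=a$ and $k=a+1$ we see that $\cD$ descends. Its powers have the same sections on $\cB_G$ and on $M_G(X)$.

Since taking $G$-invariants is exact, the map
$$\co(\PP_h)\otimes\C[\End(V)^{\oplus m}]^G\longrightarrow\co(M_h)$$
is surjective. A homogeneous $G$-invariant polynomial $f$ of degree $d$ gives a section $f(u_1,\dots,u_m)$ of $\cD^{2ad}$ on the whole of $\cB_G$. By Weyl's theorem the algebra $\co(M_h)$ is therefore generated by the functions
$$\frac{h'h^{\beta-1}}{h^\beta}\quad(h'\in H),\qquad
\frac{f(u_1,\dots,u_m)\,h^{\beta-d}}{h^\beta}\quad(d=\deg f\leq\beta).$$
All numerators and denominators are global sections of $\cD^{2a\beta}$, and the affine open sets $M_h=\{h^\beta\neq0\}$ cover $M_G(X)$. Hence $\cD^{2a\beta}$ is very ample. For $k\geq(2\beta+1)a$ the line bundle $\cD^k$ is its product with a globally generated line bundle, so it is very ample too.
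\end{proof}

This proves the main theorem. When $X=C$ and $G$ is connected and semisimple, $M_G(X)$ is the disjoint union over $\pi_1(G)$ of the projective moduli spaces of Ramanathan \cite{Ram}. The immersion is then closed, which gives the first part of the corollary.

\begin{rmk}\label{beta}
For $\SL_n$ and $\mathrm{Sp}_n$ we have $\beta\leq n^2$ by the results of Procesi \cite{Pro} and Razmyslov \cite{Raz}. In general, if the ideal of $G$ in $\End(V)$ is generated in degrees at most $\delta$, with $\delta\geq n$, the bounds of Derksen \cite{Der} give $\beta\leq n^4\delta^{2n^2}$.
\end{rmk}

\begin{rmk}\label{larsen}
Sections pulled back from $\cB$ do not suffice. By Larsen \cite{Lar}, for $G=E_8$ there are two homomorphisms from a finite group to $G$ which are conjugate element by element but not conjugate. On a curve of large genus they define distinct points of $M_G$ whose associated vector bundles are isomorphic for every $V$.
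\end{rmk}

\section{Generalizations to parabolic bundles}

The bound of Theorem \ref{main} does not involve $\ell$, and this makes it uniform in the parabolic weights once we identify $\cD$. Let $G\subset\SL(V)$ be simple and simply connected, with a maximal torus in a Borel subgroup $B$. Identify weights with rational coweights by the invariant form for which the highest root $\vartheta$ has $(\vartheta,\vartheta)=2$. Let $e_G$ be the least positive integer which multiplies the weight lattice into the coroot lattice. Let $d_V$ be the Dynkin index, so that $\sum_\nu(\nu,\mu)\nu=d_V\mu$ for all $\mu$, where $\nu$ runs over the weights of $V$ with multiplicity.

Fix distinct points $p_1,\dots,p_s\in C$, a level $c\geq1$ and dominant weights $\lambda_i$ with $(\lambda_i,\vartheta)\leq c$. On the stack $\bun_G^{par}$ of $G$-bundles on $C$ with $B$-reductions at the $p_i$ we have the theta bundle
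$$\cL(c,\lambda)=\cL^{c}\otimes L_{\lambda_1}\otimes\dots\otimes L_{\lambda_s}.$$
Here $L_{\lambda_i}$ is attached to the reduction at $p_i$ and the character $-\lambda_i$. The line bundle $\cL$ is the positive generator of $\mathrm{Pic}(\bun_G)$, and $\det R\Gamma(V_P)^{-1}\simeq\cL^{d_V}$ \cite{KNR,LS}.

Put $\mu_i=\lambda_i/c$ and $\ell=e_Gc$, so that each $\ell\mu_i$ is a cocharacter. Let $X$ be the $\ell$-th root stack of $C$ at the $p_i$. The $G$-bundles on $X$ on which the stabilizer at $p_i$ acts through $\ell\mu_i$ are the torsors under the parahoric group scheme defined by the $\mu_i$. The moduli space $M_G(c,\lambda)$ of semistable parabolic bundles\footnote{They are called parahoric bundles when some $(\lambda_i,\vartheta)=c$.} is the corresponding open and closed subscheme of $M_G(X)$ \cite{TW,BS}. The stack $\bun_G^{par}$ is a bundle of flag varieties over the stack of these torsors, so line bundles may be compared after pullback to it.

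\begin{thm}\label{parabolic}
The pullback of $\cD$ to $\bun_G^{par}$ is $\cL(c,\lambda)^{e_Gd_V}$. Consequently, with
\begin{equation}
k(G)=e_G\,d_V\,(2\beta+1)\left(n+\lfloor n^2/4\rfloor\right),
\end{equation}
the line bundle $\cL(c,\lambda)^{k(G)}$ descends to a very ample line bundle on $M_G(c,\lambda)$, for all $C$, $p_i$, $c$ and $\lambda_i$.
\end{thm}

\begin{proof}
Let $\Delta$ be the reduced divisor of $X$ over $p_1+\dots+p_s$. We may take for $F_0$ the bundle $\bigoplus_{j=0}^{\ell-1}\co_X(j\Delta)$, with one summand twisted by a multiple of $x$ to make $\chi(F_0)=0$. This twist does not change the determinant of cohomology.

Let $P$ be a point of $\bun_G^{par}$ and let $E$ be the associated vector bundle on $X$. Then $\pi_*(E\otimes\co_X(j\Delta))$ is the modification of $V_P$ given at $p_i$, in a local coordinate $z$, by the lattice
$$\bigoplus_\nu z^{-\lfloor(\nu,\mu_i)+j/\ell\rfloor}\,V_\nu[[z]].$$
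This lattice is stable under the Iwahori subgroup. Its determinant relative to $V[[z]]$ is a character of that subgroup, which can be computed on the maximal torus and equals $\sum_\nu\lfloor(\nu,\mu_i)+j/\ell\rfloor\nu$. For $u\in\frac1\ell\mathbb Z$ we have $\sum_{j=0}^{\ell-1}\lfloor u+j/\ell\rfloor=\ell u$. So the sum of these characters over $j$ is
$$\ell\sum_\nu(\nu,\mu_i)\nu=\ell d_V\mu_i=e_Gd_V\lambda_i.$$
Hence $\cD$ pulls back to $\cL^{\ell d_V}\otimes\bigotimes_iL_{e_Gd_V\lambda_i}=\cL(c,\lambda)^{e_Gd_V}$, and Theorem \ref{main} gives the second statement.
\end{proof}

This proves the second part of the corollary. We do not expect the constants to be sharp, since $\beta$ accounts for all tuples of matrices while only those in the image of $\cB_G^x$ are needed. We do not know whether $k(G)$ can be bounded by a polynomial in $\dim G$.

\appendix
\section{Vanishing theorem for orbifold curves}

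Here we prove Theorem \ref{vanish}. The argument is the dimension count of \cite{LP,Pop,PR}, carried out on tangent spaces. We first bound the tangent space of the Quot scheme.

\begin{lem}\label{hom}
Let $E$ be semistable of degree $0$ and rank at most $n$. Let $W\subset E$ be a subsheaf and put $j=-\ell\deg W\in\mathbb Z_{\geq0}$. Then
$$\dim\Hom(W,E/W)\leq\lfloor n^2/4\rfloor+nj.$$
\end{lem}

\begin{proof}
Let $T$ be the torsion subsheaf of $E/W$ and $Q$ the quotient by $T$. Put $w=\rk W$ and $q=\rk Q$. The degrees of $T$ and $Q$ are nonnegative and add up to $j/\ell$. Every simple torsion sheaf has degree at least $1/\ell$, so $\dim\Hom(W,T)\leq w\ell\deg T$.

Let $W'$ and $Q'$ be Harder-Narasimhan factors of $W$ and $Q$. Since $E$ is semistable, $\mu(W')\leq0\leq\mu(Q')$. For $b=\lfloor\mu(Q')-\mu(W')\rfloor+1$ there is no nonzero map $W'\to Q'(-bx)$. Restricting to the divisor $bx$ we get
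$$\dim\Hom(W',Q')\leq\rk W'\,\rk Q'\,\big(\mu(Q')-\mu(W')+1\big).$$
Summing over all pairs of factors gives $\dim\Hom(W,Q)\leq wq+w\deg Q+qj/\ell$. The two bounds add up to at most $wq+(w+q)j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
The vanishing is an open condition on the irreducible stack $\cT_a$. Passing to Jordan-H\"older factors, we may assume that $E$ is stable of degree $0$ and rank at most $n$. By \eqref{rr} it suffices to find one $F\in\cT_a$ with $\Hom(F^*,E)=0$.

Suppose there is none. Take a smooth variety $S$ with a smooth morphism to $\cT_a$. After shrinking $S$ there is a map from the family of bundles $F^*$ to the constant family $E$ which is nonzero on every fiber and whose cokernel is flat over $S$. Its image is then a flat family of subsheaves of $E$. At a closed point of $S$ we get a surjection $t:F^*\to W$ onto a nonzero subsheaf $W\subset E$.

A tangent vector to $S$ at this point determines a Kodaira-Spencer class $\xi\in\Ext^1(F^*,F^*)$, and every class arises in this way. It also determines an element $u\in\Hom(W,E/W)$, whose image $\partial u\in\Ext^1(W,W)$ is, up to sign, the Kodaira-Spencer class of $W$. Since $t$ extends to the first order deformations, we have
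$$t_*\xi=\pm\,t^*\partial u\quad\text{in }\Ext^1(F^*,W).$$
The map $t_*$ is surjective because $\Ext^2$ vanishes on $X$. Hence $t^*\partial$ is surjective as well. With $j=-\ell\deg W$, formula \eqref{rr} gives
$$\dim\Hom(W,E/W)\geq h^1(W\otimes F)=h^0(W\otimes F)+aj\geq1+aj.$$
If $j=0$, then $W=E$ by stability and the left side is zero, which is absurd. If $j\geq1$, then $aj\geq nj+\lfloor n^2/4\rfloor$, which contradicts Lemma \ref{hom}.
\end{proof}

\end{document}
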